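\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\cyc}{cyc}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}

\title[Yang--Lee zeros of the random-cluster model]{Failure of the Lee--Yang theorem for the random-cluster model with $1<q<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yang \cite{LY52} proved that the zeros of the ferromagnetic Ising partition function, as a polynomial in the fugacity $z$, lie on the unit circle. For the $q$-state Potts model with real $q\in(1,2)$, Kim and Creswick \cite{KC00} found the zeros inside the unit circle on chains and small lattices. We ask whether this one-sided Lee--Yang theorem holds on all graphs, and prove that it does not. For every $q\in(1+1/\sqrt2,\,2)$ it fails on large complete graphs at the critical coupling, and also on graphs of maximum degree three. For $q$ close to $2$ it fails on series-parallel graphs, with zeros whose distance to the unit disc does not tend to $0$ as $q\to2$.
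\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph. For $A\subseteq E$ write $\mathcal C(A)$ for the set of vertex sets of the components of $(V,A)$. For real $q\ge1$ and $v>0$, the \emph{random-cluster partition function in an external field} is
\begin{equation}\label{eq:Z}
	Z_G(q,v;z)=\sum_{A\subseteq E}v^{|A|}\prod_{C\in\mathcal C(A)}\bigl(q-1+z^{|C|}\bigr).
\end{equation}
For integer $q$ this is the partition function of the ferromagnetic $q$-state Potts model. A monochromatic edge has weight $1+v$, and a vertex with one distinguished colour has weight $z$. For real $q$ and $z>0$ it normalizes the Fortuin--Kasteleyn measure; see \cite{FK72,BBCK00}. The zeros in $z$ are called \emph{Yang--Lee zeros}. For the Ising model their location is classical.

\begin{theorem}[Lee and Yang \cite{LY52}]
	For every graph $G$ and every $v>0$, all zeros of $Z_G(2,v;z)$ lie on the circle $|z|=1$.
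\end{theorem}

This theorem excludes phase transitions in a non-zero field. It also yields deterministic approximation algorithms on graphs of bounded degree \cite{LSS19}, through the method of \cite{Bar16,PR17}.

Say that $q$ has the \emph{Lee--Yang property} if $Z_G(q,v;z)\ne0$ for all graphs $G$, all $v>0$ and all $|z|>1$. Thus $q=2$ has the property. So does $q=1$, where $Z_G=(1+v)^{|E|}z^{|V|}$. No $q>2$ has it, because a single vertex gives the zero $z=1-q$. This leaves the interval $1<q<2$.

The known evidence for this interval is positive. Kim and Creswick \cite{KC00} located the zeros analytically in one dimension and numerically on small lattices in two and three dimensions, and for $1<q<2$ they found them inside the unit circle. See \cite{GU94,KC98,CS09} for related work. The property also holds on every forest (Section~\ref{sec:remarks}). These observations raise the question whether the Lee--Yang property holds throughout $1\le q\le2$. As far as we know, it had not been decided for any $q\in(1,2)$. Our main result answers the question in the negative.

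\begin{theorem}\label{thm:main}
	Let $1+1/\sqrt2<q<2$ and put
	\[
		\alpha_q=\tfrac23\bigl(\pi-\arcsin(q-1)\bigr)\in\bigl(\tfrac\pi3,\tfrac\pi2\bigr).
	\]
	For all $\alpha\in(\alpha_q,\pi/2]$ and $\varepsilon>0$, the number of zeros of
	\[
		h\mapsto Z_{K_n}\bigl(q,\,e^{q/n}-1;\,e^h\bigr)
	\]
	with $0<|h|<\varepsilon$ and $|\arg h|<\alpha$ tends to infinity with $n$. In particular, $q$ does not have the Lee--Yang property.
\end{theorem}

The coupling in Theorem~\ref{thm:main} is the critical one for the complete graph \cite{BGJ96}, and the zeros that we find tend to $z=1$. The next result shows that the failure is also visible on very simple graphs, and that it does not fade as $q\to2$. Let $\Theta_k$ consist of two vertices joined by $k$ internally disjoint paths of length three.

\begin{theorem}\label{thm:theta}
	There are constants $\delta>0$ and $R>1$ with the following property. If $0<|q-2|<\delta$, then $Z_{\Theta_k}(q,1/5;z)$ has a zero with $|z|>R$ for all sufficiently large $k$.
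\end{theorem}

Both families contain vertices of large degree, but this is not essential.

\begin{theorem}\label{thm:cubic}
	Let $1<q<2$ and $v>0$, and suppose that $Z_G(q,v;z)$ has a zero with $|z|>1$. Then for all sufficiently large $t$ there is a graph $G_t$ of maximum degree at most three such that $Z_{G_t}(q,t;z)$ has a zero with $|z|>1$. If $G$ is planar, then $G_t$ can be chosen planar.
\end{theorem}

We do not decide whether the individual values $q\in(1,1+1/\sqrt2\,]$ have the Lee--Yang property.

Sections~\ref{sec:setup}--\ref{sec:proof} prove Theorem~\ref{thm:main}. Section~\ref{sec:sparse} proves Theorems~\ref{thm:theta} and~\ref{thm:cubic}, and does not depend on Sections~\ref{sec:window} and~\ref{sec:proof}. The main tool throughout is the theory of normal families: on a zero-free domain, normalized partition functions must follow the analytic continuation of their behaviour on a smaller set.

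\section{Setup and strategy}\label{sec:setup}

We write $a=q-1$ and $y=1+v$ throughout. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

\subsection{Separating the distinguished colour}

Define
\[
	f_j=\frac{y^{\binom j2}}{j!},\qquad
	g_k=\frac1{k!}\sum_{A\subseteq E(K_k)}v^{|A|}a^{|\mathcal C(A)|},
\]
with $f_0=g_0=1$.

\begin{lemma}\label{lem:split}
	For every $m\ge1$ we have
	\begin{equation}\label{eq:split}
		Z_{K_m}(q,v;z)=m!\sum_{k=0}^m f_{m-k}\,g_k\,z^{m-k}
	\end{equation}
	and
	\begin{equation}\label{eq:symmetry}
		\sum_{k=0}^m(am-qk)\,f_{m-k}\,g_k=0.
	\end{equation}
\end{lemma}

\begin{proof}
	Expand the product in \eqref{eq:Z}, and let $T$ be the union of the components for which the term $a$ is chosen. No edge of $A$ leaves $T$, and the edges with both ends outside $T$ are unconstrained. Summing over the sets $T$ of size $k$ gives \eqref{eq:split}.

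	At $z=1$ the logarithmic derivative of $a+z^{|C|}$ is $|C|/q$. Hence $q\,\partial_zZ_{K_m}=mZ_{K_m}$ at $z=1$. Since $q(m-k)-m=am-qk$, this is \eqref{eq:symmetry}.
\end{proof}

\subsection{Tools from complex analysis}

We use Hurwitz's theorem and the Vitali--Montel theorem. The latter states that a locally bounded sequence of holomorphic functions on a domain converges locally uniformly as soon as it converges on a set with an accumulation point in the domain. We also need the following standard uniqueness statement; see \cite{Lev96} for the results used in its proof.

\begin{lemma}\label{lem:unique}
	Let $D$ be an entire function with $|D(L)|\le e^{C(1+|L|^{3/2})}$. Suppose that there are real numbers $A<B$ such that, for all $\ell\ge0$,
	\[
		|D(\ell)|\le Ce^{A\ell^{3/2}}\quad\text{and}\quad
		|D(\ell e^{2\pi i/3})|\le Ce^{-B\ell^{3/2}}.
	\]
	Then $D\equiv0$.
\end{lemma}

\begin{proof}
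	The function $H(\zeta)=D(\zeta^{2/3})e^{-(A+B)\zeta/2}$ has exponential type in the closed upper half-plane, and $|H(\zeta)|\le Ce^{-(B-A)|\zeta|/2}$ for real $\zeta$. By the Phragm\'en--Lindel\"of principle, $e^{ib\zeta}H(\zeta)$ is bounded in the half-plane for large $b$. Since $\int_{\mathbb R}\log|H(\zeta)|\,(1+\zeta^2)^{-1}d\zeta=-\infty$, it vanishes identically.
\end{proof}

For $\omega\in(\pi/4,\pi/3)$, let $\Gamma_\omega$ be the contour that runs from $-\infty$ to $0$ along the real axis and then follows the ray $\arg x=-\omega$ to infinity. Put
\[
	\psi(L)=\int_{\Gamma_\omega}e^{x^3/6-Lx}\,dx,\qquad \kappa=\frac{2\sqrt2}{3}.
\]
The substitution $x=2^{1/3}e^{-2\pi i/3}t$ shows that $\psi(L)$ is a non-zero constant multiple of $\Ai(2^{1/3}e^{-2\pi i/3}L)$, where $\Ai$ is the Airy function. By the standard properties of $\Ai$ \cite[Chapter 9]{DLMF}, the function $\psi$ has a simple zero, and
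\begin{equation}\label{eq:airy}
	|\psi(\ell e^{2\pi i/3})|+|\psi'(\ell e^{2\pi i/3})|\le e^{-(\kappa+o(1))\ell^{3/2}}\qquad(\ell\to\infty).
\end{equation}

\subsection{Strategy}

The identities \eqref{eq:symmetry} say that the formal series $\sum g_kx^k$ is the $a$-th power of $\sum f_jx^j$. Near the critical point the latter series behaves like an Airy function, a phenomenon known from the enumeration of connected graphs \cite{FSS04}. So the former series should behave like $\psi^a$, which is not entire.

In Section~\ref{sec:window} we take a scaling limit of $Z_{K_n}$. We show that if this limit has only finitely many zeros in a sector of half-angle greater than $\alpha_q$, then the limit of the sequence $(g_k)$ is an entire function that decays along $\Gamma_\omega$. In Section~\ref{sec:proof} we show that its Laplace transform is then an entire solution of $\psi\Phi'=a\psi'\Phi$, which is impossible.

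\section{Properties of the scaling limit}\label{sec:window}

In this section and the next, $a\in(1/\sqrt2,1)$ is fixed and
\[
	N=\frac nq,\qquad y=e^{1/N},\qquad \sigma=N^{2/3},\qquad \gamma=\frac1{a^2}-1\in(0,1).
\]
The scale $n^{2/3}$ is that of the critical window studied in \cite{LL06}. We prove directly the estimates that we need.

\subsection{The limiting measure}

For $0\le k\le n$ put
\[
	w_k=f_{n-k}g_k,\qquad x_k=\frac{k-aN}{\sigma},
\]
and let $k_1$ be the largest $k$ with $x_k\le-1$. The next lemma is elementary and is proved in the appendix.

\begin{lemma}\label{lem:estimates}
	The following hold.
	\begin{enumerate}
		\item There is a constant $C$ such that, for all large $n$ and all $k$ with $x_k\le1$,
		\[
			w_k/w_{k_1}\le C\exp\bigl(\gamma x_k^3/6+C|x_k|\bigr).
		\]
		\item For fixed $X>1$, all large $n$ and all $k$ with $-X\le x_k\le-1$,
		\[
			w_k/w_{k_1}\ge\exp\bigl(\gamma x_k^3/6\bigr).
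		\]
	\end{enumerate}
\end{lemma}

Consider the measures $\mu_n=(\sigma w_{k_1})^{-1}\sum_kw_k\,\delta_{x_k}$ on $\mathbb R$.

\begin{lemma}\label{lem:limit}
	Every sequence $n\to\infty$ has a subsequence along which $\mu_n$ converges weakly to a finite measure $\nu$ with the following properties.
	\begin{enumerate}
		\item We have $\int|x|\,d\nu<\infty$. On $(-\infty,0]$ the measure $\nu$ has a density that is at most $C\exp(\gamma x^3/6+C|x|)$. On $(-\infty,-1]$ this density is at least $\exp(\gamma x^3/6)$.
		\item For every $\tau<0$,
		\begin{equation}\label{eq:star}
			\int(a\tau-qx)\exp\Bigl(\frac{(\tau-x)^3+x^3}{6}\Bigr)\,d\nu(x)=0.
		\end{equation}
		\item Locally uniformly on $\Re h>0$,
		\[
			\frac{e^{-hN/\sigma}}{n!\,\sigma w_{k_1}}\,Z_{K_n}\bigl(q,y-1;e^{h/\sigma}\bigr)\longrightarrow
			\Lambda(h):=\int e^{-hx}\,d\nu(x).
		\]
		\item As $h\to+\infty$ we have $\log\Lambda(h)\sim\kappa\gamma^{-1/2}h^{3/2}$.
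	\end{enumerate}
\end{lemma}

\begin{proof}
	By Lemma~\ref{lem:estimates}(1), the integrals $\int_{x\le1}e^{s|x|}\,d\mu_n$ are bounded in $n$ for every fixed $s$. Since $an-qk=-q\sigma x_k$, the case $m=n$ of \eqref{eq:symmetry} says that $\int x\,d\mu_n=0$. Therefore $\int(1+|x|)\,d\mu_n$ is bounded, and a weakly convergent subsequence exists.

	The atoms of $\mu_n$ are $1/\sigma$ apart, so (1) follows from Lemma~\ref{lem:estimates}. By \eqref{eq:split} and the equality $n-k=N-\sigma x_k$, the left side of (3) equals $\int e^{-hx}\,d\mu_n$. Together with the bound on the left tail this gives (3). Statement (4) follows from (1) by Laplace's method, since
	\[
		\max_{t>0}\bigl(ht-\gamma t^3/6\bigr)=\kappa\gamma^{-1/2}h^{3/2}.
	\]

	For (2), choose integers $m=n+\tau_n\sigma$ with $\tau_n\to\tau$, and apply \eqref{eq:symmetry} with the same value $y=e^{1/N}$. We have $am-qk=\sigma(a\tau_n-qx_k)$. We also have $f_{j-1}/f_j=je^{-(j-1)/N}$. Hence, up to a factor that does not depend on $k$, the ratio $f_{m-k}/f_{n-k}$ equals
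	\[
		R_n(x_k)=\prod_{j=m-k+1}^{n-k}\theta(j/N),\qquad\text{where }\theta(t)=te^{1-t}.
	\]
	Set $R_n(x_k)=0$ for $k>m$. Then \eqref{eq:symmetry} becomes
	\begin{equation}\label{eq:starn}
		\int(a\tau_n-qx)\,R_n(x)\,d\mu_n(x)=0.
	\end{equation}
	Write $j=N+\sigma\varphi$ in the product. Then $\varphi$ runs from $\tau_n-x_k$ to $-x_k$ in steps of $1/\sigma$, and $(j/N-1)^2=\varphi^2/\sigma$. As $\log\theta(t)=-(t-1)^2/2+O(|t-1|^3)$, we obtain
	\[
		\log R_n(x)=-\int_{\tau-x}^{-x}\frac{\varphi^2}{2}\,d\varphi+o(1)=\frac{(\tau-x)^3+x^3}{6}+o(1),
	\]
	uniformly over the atoms in a bounded interval. Moreover $j/N\in(0,2]$, and $\log\theta(t)\le-(t-1)^2/4$ on that interval. This gives $R_n(x)\le Ce^{-cx^2}$ with constants depending only on $\tau$. We may therefore pass to the limit in \eqref{eq:starn}.
\end{proof}

\subsection{Consequences of a zero-free sector}

The function $\Lambda$ is continuous on $\Re h\ge0$, and there it satisfies
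\begin{equation}\label{eq:growth}
	|\Lambda(h)|\le\Lambda(\Re h)\le e^{C(1+|h|^{3/2})}.
\end{equation}

\begin{lemma}\label{lem:entire}
	Let $\alpha\in(\alpha_q,\pi/2]$, and suppose that $\Lambda$ has only finitely many zeros in the sector $|\arg h|<\alpha$. Then there are $\omega\in(\pi/4,\pi/3)$ and an entire function $\Psi$ such that $d\nu=e^{-x^3/6}\Psi(x)\,dx$ on $\mathbb R$ and
	\[
		|\Psi(x)|\le e^{C(1+|x|^3)}\ \text{ on }\mathbb C,\qquad
		|\Psi(x)|\le Ce^{-c|x|^3}\ \text{ on }\Gamma_\omega.
	\]
\end{lemma}

\begin{proof}
	Fix $\beta\in(\alpha_q,\alpha)$ and put $\vartheta=3\beta/2$. Then $\vartheta\in(\pi-\arcsin a,\,3\pi/4)$, so
	\begin{equation}\label{eq:theta}
		\cos\vartheta<0,\qquad 0<\sin\vartheta<a,\qquad \gamma\tan^2\vartheta<1.
	\end{equation}

	For large $t$, the function $h\mapsto\Lambda(th)$ has no zeros in the simply connected domain $\{|\arg h|<\alpha,\ |h|>1/2\}$. Let $U_t(h)=\exp\bigl(t^{-3/2}\log\Lambda(th)\bigr)$, where the logarithm is real on the real axis. By \eqref{eq:growth} the family $(U_t)$ is locally bounded. By Lemma~\ref{lem:limit}(4) it converges on the real axis to $\exp(\kappa\gamma^{-1/2}h^{3/2})$. The Vitali--Montel theorem extends this convergence to the whole domain. In particular,
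	\begin{equation}\label{eq:decay}
		|\Lambda(te^{\pm i\beta})|=e^{-(\lambda+o(1))t^{3/2}},\qquad\text{where }\lambda=\kappa\gamma^{-1/2}|\cos\vartheta|>0.
	\end{equation}

	The convolution of $\nu$ with a centred Gaussian of variance $\eta$ has the density
	\[
		\varrho_\eta(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Lambda(h)\,e^{\eta h^2/2+hx}\,dh.
	\]
	Since $\beta>\pi/4$, we have $\Re h^2\le-c|h|^2$ for $\beta\le|\arg h|\le\pi/2$. By \eqref{eq:growth} we may thus move the contour to the union $\mathcal R$ of the two rays $\arg h=\pm\beta$. Now let $\eta\to0$. By \eqref{eq:decay} and dominated convergence, $\varrho_\eta$ converges locally uniformly to the entire function
	\[
		\varrho(x)=\frac1{2\pi i}\int_{\mathcal R}\Lambda(h)\,e^{hx}\,dh.
	\]
	So $\varrho$ is the density of $\nu$. Put $\Psi(x)=e^{x^3/6}\varrho(x)$.

	Let $W(x)=\max\{0,\Re(e^{i\beta}x),\Re(e^{-i\beta}x)\}$. For $W\ge0$ we have
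	\[
		\max_{t\ge0}\bigl(Wt-\lambda t^{3/2}\bigr)=\frac{4W^3}{27\lambda^2}=\frac{\gamma W^3}{6\cos^2\vartheta}.
	\]
	Hence \eqref{eq:decay} gives, as $|x|\to\infty$,
	\begin{equation}\label{eq:indicator}
		\log|\Psi(x)|\le\frac{\Re x^3}{6}+\frac{\gamma W(x)^3}{6\cos^2\vartheta}+o(|x|^3).
	\end{equation}
	This proves the bound on $\mathbb C$.

	Let $\omega=(\pi-\beta)/2\in(\pi/4,\pi/3)$. For $x=se^{-i\omega}$ with $s>0$, we have $\Re x^3=-s^3\sin\vartheta$ and $W(x)=s\sin\vartheta$. The right side of \eqref{eq:indicator} is then
	\[
		\tfrac16s^3\sin\vartheta\,\bigl(\gamma\tan^2\vartheta-1\bigr)+o(s^3),
	\]
	and the leading coefficient is negative by \eqref{eq:theta}. On the negative real axis $\varrho$ is bounded, by Lemma~\ref{lem:limit}(1), so $0\le\Psi(x)\le Ce^{x^3/6}$ there. This proves the bound on $\Gamma_\omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The following lemma is the core of the argument.

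\begin{lemma}\label{lem:zeros}
	For every $\alpha\in(\alpha_q,\pi/2]$, the function $\Lambda$ has infinitely many zeros in the sector $|\arg h|<\alpha$.
\end{lemma}

\begin{proof}
	Suppose not, and take $\omega$ and $\Psi$ from Lemma~\ref{lem:entire}. Define
	\[
		\Phi(L)=\int_{\Gamma_\omega}\Psi(x)\,e^{-Lx}\,dx,\qquad D=\psi\Phi'-a\psi'\Phi.
	\]
	Both $\Psi(x)$ and $e^{x^3/6}$ are $O(e^{-c|x|^3})$ on $\Gamma_\omega$. So $\Phi$, $\psi$ and $D$ are entire, and $|D(L)|\le e^{C(1+|L|^{3/2})}$. We estimate $D$ on two rays.

	\smallskip\noindent\emph{The positive real axis.}
	Let $\psi_-$ and $\Phi_-$ be the contributions of the negative real axis to the integrals defining $\psi$ and $\Phi$. For $L>0$ we have $\Re(Lx)\ge0$ on the other ray. Hence $\psi-\psi_-$, $\Phi-\Phi_-$ and their derivatives are bounded on $L>0$. By Laplace's method,
	\begin{equation}\label{eq:laplace}
		\int_{-\infty}^0(1+|x|)\,e^{x^3/6-Lx}\,dx=e^{(\kappa+o(1))L^{3/2}}\qquad(L\to+\infty).
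	\end{equation}
	Since $\Psi(x)\le Ce^{x^3/6}$ for $x\le0$, this also bounds $\psi_-$, $\Phi_-$ and their derivatives. Consequently
	\[
		D=\psi_-\Phi_-'-a\psi_-'\Phi_-+O\bigl(e^{(\kappa+o(1))L^{3/2}}\bigr).
	\]
	Substituting $\tau=\varphi+x$, we find
	\begin{align*}
		\psi_-\Phi_-'-a\psi_-'\Phi_-
		&=\int_{-\infty}^0\!\int_{-\infty}^0(a\varphi-x)\,e^{\varphi^3/6}\,\Psi(x)\,e^{-L(\varphi+x)}\,d\varphi\,dx\\
		&=\int_{-\infty}^0K(\tau)\,e^{-L\tau}\,d\tau,
	\end{align*}
	where
	\[
		K(\tau)=\int_{[\tau,0]}(a\tau-qx)\exp\Bigl(\frac{(\tau-x)^3+x^3}{6}\Bigr)\,d\nu(x).
	\]
	By \eqref{eq:star}, $-K(\tau)$ is the integral of the same function over $\mathbb R\setminus[\tau,0]$. On that set
	\[
		(\tau-x)^3+x^3=\tau^3+3\tau x(x-\tau)\le\tau^3.
	\]
	As $\int(1+|x|)\,d\nu<\infty$, it follows that $|K(\tau)|\le C(1+|\tau|)e^{\tau^3/6}$. Applying \eqref{eq:laplace} once more, we conclude that
	\begin{equation}\label{eq:D1}
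		|D(\ell)|\le e^{(\kappa+o(1))\ell^{3/2}}\qquad(\ell\to+\infty).
	\end{equation}

	\smallskip\noindent\emph{The ray $\arg L=2\pi/3$.}
	Let $L=\ell e^{2\pi i/3}$. On the negative real axis $\Re(Lx)=\ell|x|/2$. On the ray $\arg x=-\omega$,
	\[
		\Re(Lx)=\ell|x|\cos(2\pi/3-\omega)\ge\ell|x|\cos(5\pi/12)\ge\ell|x|/4.
	\]
	For $r>0$, replace the part of $\Gamma_\omega$ in the disc $|x|\le r$ by the segment from $-r$ to $re^{-i\omega}$. This does not change $\Phi(L)$ or $\Phi'(L)$, because $\Psi$ is entire. On the whole new contour $\Re(Lx)\ge\ell r/4$, and on the segment $|\Psi|\le e^{C(1+r^3)}$. Therefore
	\[
		|\Phi(L)|+|\Phi'(L)|\le C(1+r)^2\exp\bigl(Cr^3-\ell r/4\bigr).
	\]
	Take $r$ to be a sufficiently small constant multiple of $\sqrt\ell$. The right side is then $O(e^{-\eta\ell^{3/2}})$ for some $\eta>0$. With \eqref{eq:airy} this gives
	\begin{equation}\label{eq:D2}
		|D(\ell e^{2\pi i/3})|\le e^{-(\kappa+\eta+o(1))\ell^{3/2}}\qquad(\ell\to+\infty).
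	\end{equation}

	\smallskip
	By \eqref{eq:D1}, \eqref{eq:D2} and Lemma~\ref{lem:unique}, we have $D\equiv0$. The function $\Phi$ is not identically zero. Indeed, $\Phi=\Phi_-+O(1)$ on $L>0$, and $\Phi_-(L)\to\infty$ because $\nu$ gives positive mass to $(-\infty,-1]$. Hence $\Phi'/\Phi=a\,\psi'/\psi$ as meromorphic functions. At a simple zero of $\psi$ the right side has residue $a$, whereas all residues of the left side are integers. This contradicts $0<a<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Suppose that the number of zeros in the statement is at most $M$ along some sequence $n\to\infty$. Pass to a subsequence as in Lemma~\ref{lem:limit}. Any compact subset of the sector $|\arg h|<\alpha$ lies in the disc $|h|<\varepsilon\sigma$ for large $n$. By Lemma~\ref{lem:limit}(3) and Hurwitz's theorem, $\Lambda$ then has at most $M$ zeros in the sector. This contradicts Lemma~\ref{lem:zeros}. Finally, the zeros counted in the theorem have $\Re h>0$, so $|e^h|>1$.
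\end{proof}

\section{Planar graphs and graphs of bounded degree}\label{sec:sparse}

\subsection{Theta graphs}

The next proof is an instance of the Beraha--Kahane--Weiss mechanism \cite{BKW78}. It follows the normal-families approach that Sokal \cite{Sok04} used for the chromatic roots of theta graphs.

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
	First let $q$ be an integer, and condition on the colours of the two terminal vertices of $\Theta_k$. There are four cases: both have the distinguished colour; exactly one has it; they have the same ordinary colour; or they have different ordinary colours. This gives
	\begin{equation}\label{eq:thetaZ}
		Z_{\Theta_k}=z^2P_1^k+2az\,P_2^k+a\,P_3^k+a(a-1)\,P_4^k,
	\end{equation}
	where
	\begin{align*}
		P_1&=(yz+a)^2+v(y^2z^2+a),\\
		P_2&=(yz+a)(z+a+v)+v(yz^2+a+v),\\
		P_3&=(z+a+v)^2+v(z^2+a-1+y^2),\\
		P_4&=P_3-v^3.
	\end{align*}
	Both sides of \eqref{eq:thetaZ} are polynomials in $q$, so the identity holds for all $q$.

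	For $a=1$ we have
	\[
		P_1=y(y^2z^2+2z+1),\quad P_2=y^2(z^2+z+1)+z,\quad P_3=y(z^2+2z+y^2).
	\]
	In particular $|P_1|=|P_3|$ on the unit circle. For $v=1/5$ and $z=e^{2\pi i/3}$ we get
	\[
		|P_2|=1,\qquad P_3=-\frac9{125}+\frac{3\sqrt3}5\,i,\qquad P_4=-\frac{10}{125}+\frac{3\sqrt3}5\,i.
	\]
	Thus $|P_4|>|P_3|=|P_1|>|P_2|$ at this point. By continuity there are $\delta\in(0,1)$ and $z_0$ with $|z_0|>1$ such that
	\begin{equation}\label{eq:dominate}
		|P_4(z_0)|>\max_{i\le3}|P_i(z_0)|\qquad\text{whenever }|q-2|<\delta.
	\end{equation}

	Fix $R\in(1,|z_0|)$ and let $0<|q-2|<\delta$. Suppose that $Z_{\Theta_k}$ has no zero with $|z|>R$ for infinitely many $k$. For these $k$, let $H_k=(z^{-2k-2}Z_{\Theta_k})^{1/k}$, with the branch that is positive at $\infty$. These functions are holomorphic and uniformly bounded on the disc $\Omega=\{|z|>R\}\cup\{\infty\}$.

	The leading coefficients of $P_1,\dots,P_4$ are $y^3,y^2,y,y$. So the first term of \eqref{eq:thetaZ} dominates near $\infty$, and there $H_k\to P_1/z^2$. By the Vitali--Montel theorem this convergence holds on all of $\Omega$. But $a(a-1)\ne0$, so \eqref{eq:dominate} gives
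	\[
		|H_k(z_0)|\to|P_4(z_0)/z_0^2|>|P_1(z_0)/z_0^2|.
	\]
	This is a contradiction.
\end{proof}

\subsection{Reducing the degree}

We replace each vertex by a large subgraph that is almost surely connected at strong coupling, and each edge by a long path.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
	Let $n=|V(G)|$, and define $b>0$ by $(e^{bq}-1)/q=1/v$. Let $m=\lfloor t^{3/2}\rfloor$. Let $B$ be a straight chain of $m$ hexagons in which consecutive hexagons share an edge. It has $M=4m+2$ vertices and maximum degree three, and more than $2m$ of its vertices have degree two and lie on the outer face.

	Form $G_t$ by taking a copy of $B$ for each vertex of $G$. For each edge of $G$, join the two corresponding copies by a path with $\lfloor bt\rfloor$ edges. For large $t$ the ends of these paths can be chosen to be distinct vertices of degree two. Then $G_t$ has maximum degree three. If $G$ is planar, we attach the paths in the cyclic orders given by an embedding of $G$, and $G_t$ is planar.

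	Declare each edge of $G_t$ closed with probability $1/(1+t)$, independently, and open otherwise. Up to a non-zero factor, $Z_{G_t}(q,t;e^{h/M})$ equals
	\[
		F_t(h)=\E\prod_C\bigl(1+ae^{-h|C|/M}\bigr),
	\]
	where $C$ runs over the open clusters. Let $Y$ be the number of hexagons with at least two closed edges. Let $J_e$ be the number of closed edges on the path that replaces the edge $e$. These variables are independent.

	The vertices of a hexagon with at most one closed edge lie in a single cluster. Hence there are at most $n+5Y+\sum_eJ_e$ clusters, and for $\Re h>0$ each contributes a factor of modulus at most $q$. The hexagons split into two classes, each consisting of edge-disjoint hexagons. For fixed $s\ge1$, the Cauchy--Schwarz inequality therefore gives
	\[
		1\le\E\,s^Y\le(1+15s^2t^{-2})^{nm/2}\longrightarrow1.
	\]
	Also, $J_e$ converges in distribution to a Poisson variable with mean $b$, and $\E\,s^{J_e}\le e^{b(s-1)}$. It follows that $F_t$ is uniformly bounded on $\Re h>0$, and that the event $Y>0$ contributes $o(1)$.

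	If $Y=0$, each copy of $B$ lies in one cluster. The paths contain only $O(t)=o(M)$ vertices in total. So the factor of a cluster containing $j\ge0$ copies of $B$ tends to $1+ae^{-jh}$. A path with $J\ge1$ closed edges produces $J-1$ clusters with $j=0$, and
	\[
		\sum_{J\ge1}\frac{b^Jq^{J-1}}{J!}=\frac{e^{bq}-1}{q}=\frac1v.
	\]
	By dominated convergence,
	\[
		F_t(h)\longrightarrow e^{-b|E|}\sum_{A\subseteq E}v^{|A|-|E|}\prod_{C\in\mathcal C(A)}\bigl(1+ae^{-h|C|}\bigr)
		=(ve^b)^{-|E|}e^{-nh}Z_G(q,v;e^h),
	\]
	where $E=E(G)$. The convergence is locally uniform on $\Re h>0$, since $F_t$ is uniformly bounded. The limit has a zero in this half-plane, so by Hurwitz's theorem the same is true of $F_t$ for all large $t$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Cycles are necessary in all of these examples. Let $1<q<2$, and write the partition function of a rooted tree as $S+aT$. Here $S$ and $T$ are the sums \eqref{eq:Z} in which the component $C$ of the root has weight $z^{|C|}$ and $1$, respectively. The ratio $\rho=T/S$ is given in terms of the ratios $\rho_i$ of the subtrees at the root by
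\[
	\rho=\frac1z\prod_i\frac{1+(a+v)\rho_i}{1+v+a\rho_i}.
\]
A direct computation shows that
\[
	|1+v+a\rho|^2-|1+(a+v)\rho|^2=v\bigl[(1+a+v)(1-|\rho|^2)+(1-a)|1-\rho|^2\bigr].
\]
By induction, $S\ne0$ and $|\rho|<1$ whenever $|z|>1$, and so $S+aT\ne0$. Thus the exterior of the unit disc is zero-free for all forests, while by Theorem~\ref{thm:theta} it need not be zero-free for graphs of treewidth two.

On the scaling hypothesis of Itzykson, Pearson and Zuber \cite{IPZ83}, zeros approach a critical point along rays. A formal saddle-point computation suggests that for $K_n$ these rays are exactly $\arg h=\pm\alpha_q$, for every $q\in(1,2)$. We have proved only the one-sided statement in Theorem~\ref{thm:main}. If the computation is right, the constant $1+1/\sqrt2$ is the limit of what this scaling window can give.

Two questions remain. Does the Lee--Yang property hold for all $q$ in some interval $(1,q_0]$, and if so, what is the largest $q_0$? Do rectangular boxes in $\mathbb Z^2$ or $\mathbb Z^3$, the setting of \cite{KC00}, have zeros outside the unit disc once they are large enough?

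\appendix
\section{Proof of Lemma~\ref{lem:estimates}}

Let $\cyc$ denote the cyclomatic number of a graph. Put $p=v/(a+v)$, and let $\mathbb G_k$ be the Erd\H{o}s--R\'enyi random graph on $\{1,\dots,k\}$ with edge probability $p$. Since $|\mathcal C(A)|=k-|A|+\cyc(A)$ for $A\subseteq E(K_k)$, we can write $w_k=b_ke_k$, where
\[
	b_k=f_{n-k}\,\frac{a^k(1+v/a)^{\binom k2}}{k!},\qquad e_k=\E\,a^{\cyc(\mathbb G_k)}.
\]

\smallskip\noindent\emph{The factor $b_k$.}
We have
\[
	\frac{b_{k+1}}{b_k}=\frac{a(n-k)}{k+1}\,y^{-(n-k-1)}\,(1+v/a)^k,
	\qquad \log(1+v/a)=\frac1{aN}+O(N^{-2}).
\]
Write $k+1=N(a+u)$, so that $u=x_{k+1}N^{-1/3}$ and $n-k-1=N(1-u)$. Uniformly for $-a<u\le1/2$,
\[
	\log\frac{b_{k+1}}{b_k}=\bigl[\log(1-u)+u\bigr]-\bigl[\log(1+u/a)-u/a\bigr]+O(1/N).
\]
The difference of the two brackets is $\gamma u^2/2+O(|u|^3)$ for small $u$, and it is at least $\gamma u^2/2$ for all $u\in(-a,0]$. Note that $u^2=x_{k+1}^2/\sigma$. Summing over $k$ gives
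\begin{equation}\label{eq:b1}
	b_k/b_{k_1}=\exp\bigl(\gamma(x_k^3+1)/6+o(1)\bigr)\qquad\text{uniformly for bounded }x_k.
\end{equation}
For $k\le k_1$ we have $1\le|x_k|\le\sigma$, and the same summation gives
\begin{equation}\label{eq:b2}
	b_k/b_{k_1}\le\exp\bigl(\gamma x_k^3/6+C|x_k|\bigr).
\end{equation}

\smallskip\noindent\emph{The factor $e_k$.}
Couple the random graphs so that $\mathbb G_k$ is an induced subgraph of $\mathbb G_{k+1}$. Since $a<1$, the sequence $e_k$ is non-increasing.

For $k\le k_1$, let $Y$ be the number of cycles of $\mathbb G_{k_1}$ that are not contained in $\mathbb G_k$. Then $\cyc(\mathbb G_{k_1})\le\cyc(\mathbb G_k)+Y$. We have $p=(aN)^{-1}+O(N^{-2})$ and $k_1\le aN-\sigma$, so $1-k_1p\ge\sigma/(2aN)$ for large $n$. Hence
\[
	\E\,Y\le(k_1-k)\sum_{\ell\ge3}k_1^{\ell-1}p^\ell\le\frac{(k_1-k)\,p}{1-k_1p}\le C|x_k|.
\]
Let $\E'$ denote expectation under the law tilted by $a^{\cyc(\mathbb G_k)}/e_k$. This weight is a decreasing function of the edge set, and $Y$ is an increasing one. So $\E'Y\le\E\,Y$ by the Harris inequality \cite{Har60}. By Jensen's inequality,
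\begin{equation}\label{eq:e}
	e_{k_1}\ge e_k\,\E'a^Y\ge e_k\,a^{\E'Y}\ge e_k\,e^{-C|x_k|}.
\end{equation}

Part (1) of the lemma follows from \eqref{eq:b2} and \eqref{eq:e} when $k\le k_1$. When $k>k_1$ it follows from \eqref{eq:b1} and $e_k\le e_{k_1}$. Part (2) follows from \eqref{eq:b1} and the inequality $e_k\ge e_{k_1}$ for $k\le k_1$. \qed

\end{document}
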